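# Exact and Efficient Inference for the Mann-Whitney Effect for Right-Censored and Tied Data

Claude

*Autonomous unpublished manuscript*

**Summary.** Normal, bootstrap and permutation intervals for the Mann-Whitney effect are justified only asymptotically when the two samples are not exchangeable. We construct a nonrandomized, rank-based interval whose coverage is at least nominal for all sample sizes, all survival distributions, and all censoring patterns that are independent of the survival times. Ties are allowed. Under the usual large sample assumptions, the interval exceeds the normal-quantile interval by at most $O(1/n)$. The construction combines sampling without replacement from the Kaplan-Meier estimators with an optimal stopping problem. A Monte Carlo version has both properties and runs in polynomial time. Without censoring we obtain a closed formula, and hence an exact and efficient solution of the nonparametric Behrens-Fisher problem.

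**Keywords:** Finite sample inference; Kaplan-Meier estimator; Nonparametric Behrens-Fisher problem; Optimal stopping; Win ratio.

## 1 Introduction

The Mann-Whitney effect
$$p=P(T_1>T_2)+\tfrac12P(T_1=T_2)$$
and its odds $w=p/(1-p)$, the win ratio, compare two independent survival times without a model for their distributions. Testing $H_0^p:\{p=1/2\}$ when these distributions may differ is the *nonparametric Behrens-Fisher problem*.

The standard solutions are asymptotic; see Brunner and Munzel (2000), Neubert and Brunner (2007) and Chung and Romano (2016). For right-censored and tied data, Dobler and Pauly (2018) developed normal, bootstrap and permutation procedures based on the estimator of Efron (1967). Their permutation test is finitely exact if the groups share both their survival and their censoring distribution. Recent extensions, such as Dobler et al. (2026) and Xu and Tan (2026), are again asymptotic.

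Exchangeability covers only a small part of $H_0^p$. For example, complete separation of two samples of size five has permutation probability $1/252$. It has probability $1/32$ under $H_0^p$ if the first distribution puts half of its mass on each side of the support of the second.

Finite sample guarantees for $p$ are known without censoring (Birnbaum and McCarty, 1958; Schlag, 2008), but they lose power even in large samples. Under censoring, Fay et al. (2013) and Fay et al. (2026) treat survival probabilities at a fixed time, with coverage under general independent censoring supported by asymptotics and simulation. For the mean of one bounded sample, validity and first-order efficiency are compatible (Romano and Wolf, 2000). The interval of Gaffke (2005) has both properties (Vlassis and Thomas, 2026; Ming et al., 2026b).

These results suggest two indirect routes to $p$. One may optimize over a confidence region for the unknown distributions, as in Berger and Boos (1994), but this region is infinite-dimensional. One may also apply Gaffke's interval to estimates from disjoint batches, but the answer then depends on the batching, and the correction is governed by the number of batches rather than of subjects. We give a direct construction with the following properties.

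1. Its level is guaranteed on the whole hypothesis $\{p\le\theta\}$, for every $\theta$ and all sample sizes. We call this *exact*, in the sense of Clopper and Pearson (1934). Censoring times may be deterministic, dependent or unequally distributed (Theorem 3.2).
2. It is *efficient*: the interval lies within the normal-quantile interval of Dobler and Pauly, widened by $O(1/n)$ (Theorem 5.1).
3. It involves no sample splitting, no optimization over nuisance parameters and no unknown constants. It has a closed form for uncensored data and a polynomial-time version in general (Theorems 4.1 and 4.2).

To our knowledge, no earlier procedure for $p$ has these properties, even without censoring.

Section 2 introduces the model and the resampling scheme. The exact test is constructed in Section 3, and Section 4 deals with computation. Section 5 studies the length of the intervals, and Section 6 concludes. All proofs are in Appendix A.

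## 2 Notation, model, and estimators

For $j=1,2$, let $T_{j1},\dots,T_{jn_j}$ have distribution $F_j$ on $(0,\infty)$. All $n=n_1+n_2$ survival times are independent, and they may have been truncated at an end-of-study time $K$. The vector of censoring times $C_{ji}\in(0,\infty]$ is independent of the vector of survival times and is otherwise arbitrary. We observe $X_{ji}=\min(T_{ji},C_{ji})$ and $\delta_{ji}=\mathbf 1\{T_{ji}\le C_{ji}\}$. With $h(s,t)=\mathbf 1\{s>t\}+\frac12\mathbf 1\{s=t\}$, we have $p=\iint h\,dF_1dF_2$.

A *sample* is a list of $N\ge0$ entries $(X_i,\delta_i)$, sorted by time, with uncensored entries first at equal times. Put $R_i=N-i+1$. The Kaplan-Meier estimator $\hat F=1-\hat S$ gives entry $i$ the mass
$$\omega_i=\frac{\delta_i}{N}\prod_{l<i:\ \delta_l=0}\frac{R_l}{R_l-1}.\tag{2.1}$$
We write $x=(x_1,x_2)$ for a pair of samples and $\mathbf X$ for the observed pair. The usual estimator of $p$ is $\hat p=\iint h\,d\hat F_1d\hat F_2$. Its Greenwood-type variance estimator, as in Dobler and Pauly (2018), is
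$$\hat s^2=\iint\hat\Gamma_1^{\pm\pm}d\hat F_2d\hat F_2+\iint\hat\Gamma_2^{\pm\pm}d\hat F_1d\hat F_1,\qquad 
\hat\Gamma_j(s,t)=\hat S_j(s)\hat S_j(t)\sum_{X_{ji}\le s\wedge t}\frac{\delta_{ji}}{R_i(R_i-1)}.$$
Here $\pm\pm$ averages the left and right limits in both arguments, and $\hat\Gamma_j=0$ where $\hat S_j(s)\hat S_j(t)=0$.

A *draw* from a sample selects entry $i$ with probability $\omega_i$, records its time and deletes it. With the remaining probability the draw *fails*. The masses are recomputed before the next draw. Write $(N)_k=N(N-1)\cdots(N-k+1)$.

**Lemma 2.1.** *The first $k$ draws from a sample $x$ yield a given tuple $I$ of distinct uncensored entries with probability*
$$\pi_x(I)=\frac1{(N)_k}\prod_{l:\ \delta_l=0}\frac{R_l}{R_l-m_l(I)},$$
*where $m_l(I)$ counts the members of $I$ after entry $l$. In particular, this probability does not depend on the order of $I$.*

A *duel* consists of independent draws from the two samples. A pair of samples that can remain after a duel is a *child*. Let $h_k$ be the value of $h$ in the $k$th duel, and let $E_x^*$ denote expectation over duels started from $x$. Any function of the first $k$ duels is set to zero if one of their draws fails. Define
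$$Q_k(x)=E_x^*\prod_{i\le k}h_i,\qquad \bar Q_k(x)=E_x^*\prod_{i\le k}(1-h_i),$$
and, for a function $g$ of pairs of samples,
$$\mathcal Dg(x)=\sum_{i,l}\omega_i(x_1)\,\omega_l(x_2)\,h(X_{1i},X_{2l})\,g(x_1-i,\,x_2-l),$$
where $x_1-i$ is $x_1$ without entry $i$. Thus $Q_k=\mathcal D^k1$ and $Q_1=\hat p$. The $Q_k$ estimate $p^k$. They are two-sample, censored analogues of the symmetric polynomials used by Ming et al. (2026a).

## 3 An exact test

For a nonnegative function $f$ of finite sequences of pairs of times, put
$$\ell_f(x)=\sum_{k\ge0}E_x^*\,f(\text{times drawn in the first $k$ duels}).$$
An *envelope* is a measurable function $g=\inf_{f\in\mathcal F}\ell_f$, where $\mathcal F$ is a nonempty family of such $f$. The following inequality is the basis of our test.

**Theorem 3.1.** *Every envelope $g$ satisfies $E\,\mathcal Dg(\mathbf X)\le p\,E\,g(\mathbf X)$.*

Under censoring, the data left by a draw are not independent of the drawn time. The proof shows that they behave like a fresh sample with extra censoring, and that extra censoring lowers an envelope on average.

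Fix $\alpha\in(0,1/2)$ and $\theta\in(0,1)$. The constants
$$\varepsilon=\frac{\alpha}{2n},\qquad\beta=\alpha-2\varepsilon,\qquad\lambda=1-\beta+\varepsilon,\qquad m=\min\{n_1,n_2,\lceil4n^{2/3}\rceil\}$$
are computed from the original sample sizes and do not change under deletions. Put $L_k=Q_k/\theta^k$, $\bar L_k=\bar Q_k/(1-\theta)^k$ and
$$a=\frac1{1-\theta}\sum_{k=0}^{m-1}\bar L_k,\qquad b=\frac1\theta\sum_{k=0}^{m-1}L_k,\qquad G=\beta b-\lambda a.$$
As $\theta$ increases, $L_k$, $b$ and $G$ decrease, whereas $\bar L_k$ and $a$ increase. We have $\mathcal DQ_k=Q_{k+1}$. If none of the first $m$ duels can fail, Lemma 2.1 also gives $\mathcal D\bar Q_k=\bar Q_k-\bar Q_{k+1}$ for $k<m$. Telescoping yields
$$\mathcal Db-\theta b=L_m-1,\qquad \mathcal Da-\theta a=1-\bar L_m,\tag{3.1}$$
where only the second identity needs the condition on failures. These identities play the role of the Stein equation (Stein, 1986). In large samples, $a/(a+b)$ approximates the normal $p$-value $\Phi((\theta-\hat p)/\hat s)$.

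Define $g$ by recursion over the sample sizes, starting from $\mathcal Dg=0$ when a sample is empty:
$$g=\min\Big\{\lambda a,\ \frac{\beta+\mathcal Dg}{\theta}\Big\}.\tag{3.2}$$
This is the value of an optimal stopping problem (Snell, 1952): one either stops and pays $\lambda a$, or pays for another duel. Our statistic and test are
$$V=\beta+\mathcal Dg-\theta g,\qquad \varphi_\theta=\mathbf 1\{V(\mathbf X)\ge1\}.$$

**Theorem 3.2.** *For all $n_1,n_2$, all $F_1,F_2$ with $p\le\theta$, and all censoring distributions of Section 2, we have $E\varphi_\theta\le\alpha$.*

The proof ends with Markov's inequality, which loses very little here. Indeed, $V=0$ where it is optimal to continue. Where it is optimal to stop at the data and at all children, (3.1) gives $V=1+\varepsilon-\lambda\bar L_m$, which is typically just above one.

For any family of level $\alpha$ tests of $\{p\le\theta\}$, let $\underline p$ be the largest point of the grid $\{i/n^2:1\le i<n^2\}$ that is rejected together with all smaller grid points. Put $\underline p=0$ if there is none. If $\underline p>p$, then the smallest grid point that is at least $p$ is rejected, so $P(\underline p>p)\le\alpha$. Interchanging the groups gives a lower limit $1-\bar p$ for $1-p$. Hence
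$$I_n=[\underline p,\bar p]\qquad\text{satisfies}\qquad P(p\in I_n)\ge1-2\alpha.$$
The map $p\mapsto p/(1-p)$ turns $I_n$ into an interval for the win ratio.

## 4 Computing the tests

By Lemma 2.1, $Q_k=k!\,q(k,k)/\{(n_1)_k(n_2)_k\}$ for an array $q$ obtained by scanning the pooled data from right to left. Its index $k_j$ counts the drawn entries of group $j$ that have been passed. Start with $q(0,0)=1$ and all other values zero.

- A censored entry of group $j$ with risk number $R$ multiplies each nonzero $q(k_1,k_2)$ by $R/(R-k_j)$.
- At a time with $d_1$ and $d_2$ events, $q(k_1,k_2)$ contributes to the new $q(k_1+e_1,k_2+e_2)$ with the factor
$$\binom{d_1}{e_1}\binom{d_2}{e_2}\sum_s2^{-s}\binom{e_2}{s}(e_1)_s\,(k_1-k_2)_{e_2-s}.$$

The second rule gives each drawn entry of group 2 either a tied partner or one of the $k_1-k_2$ free later partners. Without ties and censoring, it is the recursion for the rook numbers of a Ferrers board (Goldman et al., 1975). Interchanging the groups gives $\bar Q_k$. Thus $a$, $b$ and $G$ are computable in polynomial time.

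The recursion (3.2), in contrast, may visit exponentially many subsamples. The next two tests avoid it.

### 4.1 Uncensored data

Let $\mathbf X^-$ arise from $\mathbf X$ by deleting a largest observation of group 1 and a smallest observation of group 2. Define
$$\varphi_\theta^\circ=\mathbf 1\Big\{\frac{a(\mathbf X^-)}{a(\mathbf X^-)+b(\mathbf X^-)}\le\frac{\beta}{1+\varepsilon}\ \text{ and }\ \lambda\bar L_m(\mathbf X)\le\varepsilon\Big\}.$$
The first condition is equivalent to $G(\mathbf X^-)\ge0$.

**Theorem 4.1.** *If there is no censoring, then $E\varphi^\circ_\theta\le\alpha$ for all $n_1,n_2$ and all $F_1,F_2$ with $p\le\theta$.*

### 4.2 A Monte Carlo test for censored data

We guess a lower bound for $g$ and check it by resampling. Put
$$\Sigma=\sum_{k=0}^{2m-1}L_k(\mathbf X),\qquad \eta=\frac{\varepsilon}{4\Sigma},\qquad c=\min\Big\{n^{1/8},\ \min_{y\text{ child of }\mathbf X}G(y)\Big\}.$$
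If $c>0$, let $f_c(s)=s$ for $s\ge c$ and $f_c(s)=ce^{s/c-1}$ for $s<c$. The guess and its *defect* are
$$\underline g=\beta b-f_c(G),\qquad d=\theta\underline g-\beta-\mathcal D\underline g.$$

A *streak* is generated as follows. Choose $J\in\{0,\dots,2m-1\}$ with probability $L_J(\mathbf X)/\Sigma$. Then run $J$ duels from $\mathbf X$, with their law tilted by $h_1\cdots h_J/Q_J(\mathbf X)$. Equivalently, when $r$ duels remain, weight each possible next duel by $h$ times the value of $Q_{r-1}$ at the resulting child. The streak is *bad* if $d>\eta$ at one of the pairs reached after $1,\dots,\min(J,m-1)$ duels.

The test $\varphi_\theta^*$ rejects if $\Sigma\ge2m/\varepsilon$. Otherwise it rejects if and only if

1. $c>0$;
2. $\beta+\lambda(\mathcal Da-\theta a)(\mathbf X)\ge1+\varepsilon/2+\sum_{k=m}^{2m-1}L_k(\mathbf X)$;
3. none of $\lceil\eta^{-1}\log(1/\varepsilon)\rceil$ independent streaks is bad.

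**Theorem 4.2.** *Under the assumptions of Theorem 3.2, $E\varphi^*_\theta\le\alpha$, where the expectation includes the Monte Carlo step. For fixed $\alpha$, the number of arithmetic operations is bounded by a polynomial in $n$.*

## 5 Large and small sample properties

Let $z_\alpha$ be the standard normal $(1-\alpha)$-quantile. Call the data *$\kappa$-regular* if

- each sample has at least $\kappa n$ entries after its last censored entry (all entries count if none is censored);
- $\kappa\le\hat p\le1-\kappa$ and $n\hat s^2\ge\kappa$.

The following bound is deterministic.

**Theorem 5.1.** *For every $\kappa>0$ there is a constant $C=C(\kappa,\alpha)$ such that, for all $\kappa$-regular data, $\varphi_\theta$ and $\varphi_\theta^*$ reject every $\theta\in(0,1)$ with $\theta\le\hat p-z_\alpha\hat s-C/n$. So does $\varphi^\circ_\theta$ if there is no censoring. After enlarging $C$, the corresponding intervals satisfy*
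$$I_n\subset\Big[\hat p-z_\alpha\hat s-\frac Cn,\ \ \hat p+z_\alpha\hat s+\frac Cn\Big].\tag{5.1}$$

**Corollary 5.2.** *Let the survival times be truncated at $K$, and let the censoring times be independent and identically distributed within each group, with independent groups. Suppose that $P(X_{j1}=K)>0$ for $j=1,2$, that $n_1/n$ converges in $(0,1)$, and that the limit variance of $\sqrt n(\hat p-p)$ is positive. Then (5.1) holds for some $C$ with probability tending to one, and $P(p\in I_n)\to1-2\alpha$. For $\theta=p$, and under contiguous alternatives, the exact tests agree with $\mathbf 1\{\hat p-\theta>z_\alpha\hat s\}$ with probability tending to one.*

The exact tests therefore have the local power of the normal, bootstrap and permutation tests of Dobler and Pauly (2018).

A binary example illustrates small samples. Suppose that $m=n_1\le n_2$, as is the case whenever $n_1\le n_2$ and $n\le512$. Let there be no censoring, let the second sample be constant, and let $s\ge1$ observations of group 1 lie above it and the others below. Then $\bar L_m(\mathbf X)=0$. Solving (3.1) by induction on $s$ gives
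$$\frac{a(\mathbf X^-)}{a(\mathbf X^-)+b(\mathbf X^-)}=P\{\mathrm{Bin}(m,\theta)\ge s\}.$$
So $\varphi^\circ_\theta$ is the Clopper-Pearson test at level $\beta/(1+\varepsilon)=\alpha(1-O(1/n))$. Under complete separation it rejects when $\theta^m\le\beta/(1+\varepsilon)$. No exact nonrandomized test can reject these data when $\theta^m>\alpha$.

## 6 Summary and discussion

Finite sample inference for the Mann-Whitney effect and the win ratio does not require exchangeability. It is possible under ties and arbitrary independent censoring, at no first-order cost in length or power.

The validity proofs for $\varphi_\theta$ and $\varphi^*_\theta$ use only $0\le h\le1$. Theorem 5.1 also holds for these tests and any such kernel if $\hat s^2$ is replaced by $Q_1^2-Q_2$. For example, $h(s,t)=(K+s-t)/(2K)$ gives exact intervals for the difference of two restricted mean survival times.

Some limitations remain. Censoring that reacts to the events of other subjects is not covered. We have not evaluated $C$, and we report no simulations. When few subjects reach the end of the study, the tests for censored data remain valid but may be very conservative. Finally, $\varphi_\theta^*$ is polynomial-time but expensive, so a censored counterpart of the closed formula $\varphi_\theta^\circ$ would be useful.

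## Appendix A Proofs

*Proof of Lemma 2.1:* For $k=1$ this is (2.1). Deleting entry $i$ lowers $N$, and each $R_l$ with $l<i$, by one. In $\omega_i\,\pi_{x-i}(I)$, a censored entry $l<i$ therefore contributes
$$\frac{R_l}{R_l-1}\cdot\frac{R_l-1}{R_l-1-m_l(I)}=\frac{R_l}{R_l-m_l((i,I))}.$$
The factors for $l>i$ are unchanged. Induction on $k$ completes the proof. $\Box$

*Proof of Theorem 3.1:*

**Step 1: Extra censoring.** Let $x$ be a sample with $N$ entries, let $x'$ be $x$ without its first entry, and let $I$ have length $k$. Lemma 2.1 gives
$$\pi_x(I)=\begin{cases}\pi_{x'}(I),&\text{first entry censored},\\ \frac{N-k}{N}\,\pi_{x'}(I),&\text{first entry uncensored and not in }I,\\ \frac1N\,\pi_{x'}(I\setminus\{1\}),&\text{first entry in }I.\end{cases}\tag{A.1}$$
We claim that
$$\sum_{u\notin I}\pi_{x-u}(I)\le N\pi_x(I).\tag{A.2}$$
This is trivial for $k=0$ and for $N=k$. Otherwise, apply (A.1) to $x-u$ for $u\ne1$ and use induction on $N$. In the three cases, the left side is at most
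$$\{1+(N-1)\}\pi_{x'}(I),\qquad\{1+(N-1-k)\}\pi_{x'}(I),\qquad\pi_{x'}(I\setminus\{1\}),$$
respectively. Each of these equals $N\pi_x(I)$. For $k=1$, (A.2) is closely related to the jackknife formula of Stute and Wang (1994).

For $t\ge0$, let $y$ consist of the entries of $x$ with time greater than $t$. For $u\in y$, let $x^u$ be $x$ with entry $u$ replaced by $(t,0)$. Let $\mathcal U_tg(x)$ be the average of $g(x^u)$ over $u\in y$, and zero if $y$ is empty.

Remove all entries with time at most $t$ by (A.1). For $u\notin I$ this gives $\pi_{x^u}(I)=r\,\pi_{y-u}(I\cap y)$ and $\pi_x(I)=r\,\pi_y(I\cap y)$, with the same factor $r$. Now $\ell_f$ is a nonnegative linear combination of products $\pi_{x_1}(I_1)\pi_{x_2}(I_2)$. So (A.2) yields $\mathcal U_t\ell_f\le\ell_f$ in either sample. An average of infima is at most the infimum of the averages. Hence every envelope satisfies, in either sample,
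$$\mathcal U_tg\le g\ \text{ for all }t\ge0,\qquad g\text{ is unchanged by adding an entry }(0,0).\tag{A.3}$$

**Step 2: One sample.** Let $x$ be generated by i.i.d. $T_1,\dots,T_N\sim F$ and fixed censoring times $c_1,\dots,c_N$. Put $S=1-F$. We show that for measurable $f,g\ge0$, with $g$ satisfying (A.3),
$$E\sum_i\omega_if(X_i)\,g(x-i)\le\int f\,dF\cdot Eg(x).\tag{A.4}$$
In this step the indices label subjects, not positions.

A draw can be realized by redistribution to the right (Efron, 1967). Choose a subject uniformly. While the current subject is censored, move to a uniformly chosen subject with a strictly larger observed time, and fail if there is none. The visited subjects form a chain $\mathbf i=(i_1,\dots,i_r)$ with $c_{i_1}<\dots<c_{i_r}$. Put $c_{i_0}=0$.

After deletion of $i_r$, the remaining sample $z_{\mathbf i}$ consists of the entries outside the chain together with $(c_{i_1},0),\dots,(c_{i_{r-1}},0)$. The move from $i_s$ is uniform among
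$$N_s=r-s+\#\{l\notin\mathbf i:X_l>c_{i_s}\}$$
subjects. The variable $Z_{\mathbf i}=g(z_{\mathbf i})/(NN_1\cdots N_{r-1})$ is independent of the survival times in the chain. The chain is possible exactly when $T_{i_s}>c_{i_s}$ for $s<r$ and $c_{i_{r-1}}<T_{i_r}\le c_{i_r}$. Thus the left side of (A.4) equals $\int f(t)A(t)\,dF(t)$, where
$$A(t)=\sum_{\mathbf i}EZ_{\mathbf i}\,\prod_{s<r}S(c_{i_s})\,\mathbf 1\{c_{i_{r-1}}<t\le c_{i_r}\}.$$

Fix $t>0$ and consider a second procedure, also started from $x$. At stage $s=1,2,\dots$, choose $i_s$ uniformly among the subjects whose current observed time exceeds $c_{i_{s-1}}$, and abort if there is none. Replace its entry by $(c_{i_{s-1}},0)$. Stop as soon as $c_{i_s}\ge t$.

No subject is chosen twice. A chain with $c_{i_{r-1}}<t\le c_{i_r}$ is possible exactly when $T_{i_{s+1}}>c_{i_s}$ for all $s<r$. This event has probability $\prod_{s<r}S(c_{i_s})$. On it, the numbers of choices are again $N,N_1,\dots,N_{r-1}$, and the final sample is $z_{\mathbf i}$ plus the entry $(0,0)$. Therefore $A(t)$ is the expected value of $g$ at the final sample, with aborts counted as zero.

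Given the survival times and the earlier choices, each stage applies one of the operators $\mathcal U_{t'}$. By (A.3), $A(t)\le Eg(x)$. This proves (A.4).

**Step 3: Two samples.** Condition on all censoring times, so that the samples are independent. Put $\bar h(t)=\int h(s,t)\,dF_1(s)$ and $\bar g(y)=Eg(x_1,y)$. Applying (A.4) to the first sample gives
$$E\,\mathcal Dg\le E\sum_l\omega_l(x_2)\,\bar h(X_{2l})\,\bar g(x_2-l).$$
The function $\bar g$ inherits (A.3). A second application bounds the right side by $\int\bar h\,dF_2\cdot E\bar g(x_2)=p\,Eg$. $\Box$

*Proof of Theorem 3.2:* The function $\lambda a$ is an envelope. Envelopes are closed under countable infima, positive multiples and addition of nonnegative constants.

They are also closed under $\mathcal D$. Indeed, the child is determined by the drawn times $(s,t)$. So if $g=\inf_{\mathcal F}\ell_f$, then $\mathcal Dg$ is the infimum of $\ell_{\tilde f}$ over all functions of the form
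$$\tilde f(\emptyset)=0,\qquad\tilde f((s,t),\sigma)=h(s,t)f_{s,t}(\sigma),\qquad f_{s,t}\in\mathcal F.$$

Put $g_0=\lambda a$ and $g_{r+1}=\min\{\lambda a,(\beta+\mathcal Dg_r)/\theta\}$. These envelopes decrease in $r$. They equal the solution $g$ of (3.2) on pairs whose smaller sample has fewer than $r$ entries. Hence $g$ is an envelope, and it is bounded since $g\le\lambda a$.

By (3.2), $V\ge0$. Theorem 3.1 gives $EV\le\beta+(p-\theta)Eg\le\beta$. Thus
$$P(V\ge1)\le\beta<\alpha.\qquad\Box\tag{A.5}$$

*Proof of Theorem 4.1:* If $p=0$, then $\bar L_m\ge1$ almost surely and the test does not reject. Since $\varphi_\theta^\circ$ decreases in $\theta$, we may assume $\theta=p$.

Call a function *monotone* if it increases in each $T_{1i}$ and decreases in each $T_{2l}$. Without censoring, $Q_k$ and $-\bar Q_k$ are monotone U-statistics. Thus $G$, $G(\mathbf X^-)$ and $\varphi^\circ_\theta$ are monotone. Write $\mathbf X_{il}$ for the data without $T_{1i}$ and $T_{2l}$. Comparing order statistics gives $G(\mathbf X_{il})\ge G(\mathbf X^-)$, so $G(\mathbf X_{il})\ge0$ whenever the test rejects.

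Bounded monotone functions of independent real variables are nonnegatively correlated (Harris, 1960). Applied conditionally on $\mathbf X_{il}$, this gives
$$E\big[\varphi_\theta^\circ\{h(T_{1i},T_{2l})-\theta\}G(\mathbf X_{il})\big]=E\big[\varphi_\theta^\circ\{h(T_{1i},T_{2l})-\theta\}G(\mathbf X_{il})_+\big]\ge0.$$
Since $G$ is a linear combination of U-statistics of degree at most $m-1$ in each sample, the average of $G(\mathbf X_{il})$ over $(i,l)$ is $G(\mathbf X)$. Averaging the display and using (3.1), we obtain
$$0\le E[\varphi^\circ_\theta(\mathcal DG-\theta G)]=E\big[\varphi_\theta^\circ(\beta L_m+\lambda\bar L_m-1-\varepsilon)\big]\le\beta EL_m-E\varphi_\theta^\circ.$$
Finally, $EL_m=1$. $\Box$

*Proof of Theorem 4.2:* Theorem 3.1 gives $EQ_k\le p^k$, so $P(\Sigma\ge2m/\varepsilon)\le\varepsilon$. Let $\rho$ be the conditional probability that a streak is bad. If $\rho>\eta$, condition 3 holds with conditional probability at most $\varepsilon$. By (A.5) and $\beta+2\varepsilon=\alpha$, it remains to prove the implication
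$$\text{conditions 1 and 2, and }\rho\le\eta\quad\Longrightarrow\quad V(\mathbf X)\ge1.\tag{A.6}$$

Since $f_c(s)\ge s_+$, we have $\underline g\le\min(\lambda a,\beta b)$. Moreover, $\underline g=\lambda a$ at all children of $\mathbf X$. Put $e=(\underline g-g)_+$, so that $e\le b$. Where $e>0$, we have $g<\lambda a$ and hence $\theta g=\beta+\mathcal Dg$. Therefore $\theta e\le\mathcal De+d_+$ everywhere.

Let $y_k$ be the pair after $k$ duels and put $H_k=h_1\cdots h_k$. Let $\tau$ be the first $k\in\{1,\dots,m-1\}$ with $d(y_k)>\eta$, and $\tau=m$ if there is none. Iterating the last inequality up to $\tau$ gives
$$\mathcal De(\mathbf X)\le\eta\sum_{k=1}^{m-1}L_k+\sum_{k=1}^m\theta^{1-k}E^*[H_kb(y_k);\tau=k].$$
The $k$th term of the second sum equals $\sum_{j=k}^{k+m-1}\theta^{-j}E^*[H_j;\tau=k]$. The terms with $k<m$ therefore add up to at most
$$\sum_{j=1}^{2m-1}\theta^{-j}E^*[H_j;\tau\le\min(j,m-1)]=\Sigma\rho.$$
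The term with $k=m$ is at most $\sum_{j=m}^{2m-1}L_j$. Thus $\mathcal De\le\varepsilon/2+\sum_{j=m}^{2m-1}L_j$. Condition 2 now yields
$$V\ge\beta+\lambda\mathcal Da-\mathcal De-\theta\lambda a\ge1,$$
which proves (A.6).

Streaks are needed only if $1/\eta<8m/\varepsilon^2$. Each has fewer than $2m$ steps. Each step requires the values $Q_k$ and $\bar Q_k$ at one pair and its at most $n_1n_2$ children, and Section 4 computes these in polynomial time. $\Box$

For Theorem 5.1, let $\mathbf X$ be $\kappa$-regular. We may assume that $n$ exceeds a threshold depending on $\kappa$ and $\alpha$, since smaller $n$ are covered by enlarging $C$. Then $m=\lceil4n^{2/3}\rceil$.

Let $\mathcal Y_r$ be the set of pairs reachable from $\mathbf X$ in at most $r$ duels, and let $y'$ denote a child of $y$. Put $v=Q_1^2-Q_2$. All $O$-terms are uniform, with constants depending only on $\kappa$, $\alpha$ and, where it occurs, $D$. We call a quantity *negligible* if it is at most $e^{-n^{1/4}}$.

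**Lemma A.1.**

(a) *For $y\in\mathcal Y_{4m}$,*
$$\hat p(y')-\hat p(y)=O(n^{-1}),\qquad v(y)=O(n^{-1}),\qquad v(y')-v(y)=O(n^{-2}).$$
*Moreover, $v(\mathbf X)=\hat s^2+O(n^{-2})$. Hence $\hat p$, $1-\hat p$ and $nv$ are at least $\kappa/2$ on $\mathcal Y_{4m}$.*

(b) *On $\mathcal Y_{2m}$ and for $k\le2m$,*
$$\log Q_k=k\log\hat p-\frac{k^2v}{2\hat p^2}+O\Big(\frac kn+\frac{k^3}{n^2}\Big).$$
*The same holds for $\bar Q_k$, with $1-\hat p$ in place of $\hat p$.*

(c) *On $\mathcal Y_{2m}$, if $|\hat p-\theta|\le Dn^{-1/2}$ and $\zeta=(\hat p-\theta)/\sqrt v$, then*
$$a=\frac{\Phi(-\zeta)}{\sqrt v\,\Phi'(\zeta)}+O(1),\qquad b=\frac{\Phi(\zeta)}{\sqrt v\,\Phi'(\zeta)}+O(1).$$

(d) *On $\mathcal Y_{2m}$, the values $L_m,\dots,L_{2m}$ are negligible if $\theta\ge\hat p-n^{-2/5}$, and $\bar L_m$ is negligible if $\theta\le\hat p+n^{-2/5}$.*

*Proof:* (a) Each sample in $\mathcal Y_{4m+1}$ has at least $\kappa n/2$ entries after its last censored one. So none of the next $2m$ draws can fail, and $\omega_i=O(1/n)$ by (2.1). Deleting an uncensored entry $i$ multiplies every other $\omega_{i'}$ by $\gamma_{i\wedge i'}$, where
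$$\gamma_i=\frac N{N-1}\prod_{l<i:\ \delta_l=0}\Big(1+\frac1{R_l(R_l-2)}\Big)=1+O(n^{-1}).$$
A deletion therefore changes each remaining $\omega_i$ by $O(n^{-2})$. By the displayed formula, the same is true of each $\gamma_i$. In particular, $\hat F$ changes by $O(1/n)$ in total variation.

The law of two successive draws is $\hat F^{\otimes2}-\Gamma$, where the signed measure $\Gamma$ has mass $\omega_i^2$ at $(i,i)$ and mass $\omega_i\omega_{i'}(1-\gamma_{i\wedge i'})$ at $(i,i')$ for $i\ne i'$. Its total variation is $O(n^{-1})$, and a deletion changes it by $O(n^{-2})$ in total variation. Since
$$v=\big(\Gamma_1\otimes\hat F_2^{\otimes2}+\hat F_1^{\otimes2}\otimes\Gamma_2-\Gamma_1\otimes\Gamma_2\big)\big[h(s,t)h(s',t')\big],$$
the first three claims follow.

For $s\le t$ with $\hat S(s)>0$, (A.1) and the symmetry of the draws give
$$\Gamma\{(s,\infty)\times(t,\infty)\}=\hat S(s)\hat S(t)\Big[1-\prod_{X_l\le s}\Big(1-\frac{\delta_l}{(R_l-1)^2}\Big)\Big].$$
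If $r$ entries are later than $s$, the bracket equals $\sum_{X_l\le s}\delta_l/\{R_l(R_l-1)\}+O(r^{-2})$, while $\hat S(t)\le\hat S(s)=O(r/n)$. Thus the left side is $\hat\Gamma(s,t)+O(n^{-2})$, uniformly. Both vanish if $\hat S(s)=0$. Now insert $h(s,t)=\frac12(\mathbf 1\{s>t\}+\mathbf 1\{s\ge t\})$ and use that $\Gamma_2$ has zero marginals. This gives $v=\hat s^2+O(n^{-2})$. The last claim follows since $m/n\to0$.

(b) Put $\Lambda_k=k\log\hat p-\binom k2v/\hat p^2$ and $\xi(y')=\hat p(y')-\hat p(y)$. By (a),
$$\Lambda_k(y')-\Lambda_k(y)=k\xi(y')/\hat p(y)+O(k^2/n^2).$$
At $y$ we have $\mathcal D1=\hat p$ and $\mathcal D\xi=Q_2-\hat p^2=-v$. Therefore
$$\mathcal De^{\Lambda_k}=e^{\Lambda_k}\{\hat p-kv/\hat p+O(k^2/n^2)\}=e^{\Lambda_{k+1}+O(k^2/n^2)}.$$
Since $Q_{k+1}=\mathcal DQ_k$, induction gives $\log Q_k=\Lambda_k+O(k^3/n^2)$ on $\mathcal Y_{4m-k}$. The same argument applies to the kernel $1-h$, because $\bar Q_1^2-\bar Q_2=v$.

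(c) With $u=k/\sqrt n$, part (b) yields
$$\log L_k=\frac{k(\hat p-\theta)}\theta-\frac{k^2v}{2\theta^2}+O\Big(\frac{u+u^3}{\sqrt n}\Big).$$
The error is bounded for $k\le2m$. The main term is at most $C'u-c'u^2$ for positive constants $C'$ and $c'$. Dropping the error therefore changes $\sum_{k<m}L_k$ by $O(1)$. So does replacing the resulting sum by the integral over $(0,\infty)$, whose integrand is bounded and unimodal. Hence
$$b=\int_0^\infty e^{s(\hat p-\theta)-s^2v/2}\,ds+O(1),$$
which is the claim for $b$. The proof for $a$ is the same.

(d) For $m\le k\le2m$, part (b) gives $\log L_k\le O(n^{4/15})-c'n^{1/3}$. The same bound holds for $\log\bar L_m$. $\Box$

*Proof of Theorem 5.1:* Under the assumption of Lemma A.1(c),
$$G=\frac{\Psi(\zeta)}{\sqrt v}+O(1),\qquad\Psi(\zeta)=\frac{\alpha\Phi(\zeta)-(1-\alpha)\Phi(-\zeta)}{\Phi'(\zeta)}.\tag{A.7}$$
The function $\Psi$ vanishes at $z_\alpha$. It has a positive derivative, because $\Phi(\zeta)/\Phi'(\zeta)=\int_0^\infty e^{s\zeta-s^2/2}ds$.

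Fix $D\ge4/\alpha$ such that $Dn^{-1/2}\ge(z_\alpha+1)\sqrt v$ on $\mathcal Y_{4m}$. Monotonicity in $\theta$ and the bound $\Phi(-\zeta)\le\Phi'(\zeta)/\zeta$ for $\zeta>0$ give, on $\mathcal Y_{2m}$ and for some $c_1>0$,
$$\begin{aligned}\hat p-\theta\ge Dn^{-1/2}&\ \Longrightarrow\ G\ge c_1\sqrt n\ \text{ and }\ a\le\sqrt n/D+O(1),\\ \hat p-\theta\le-Dn^{-1/2}&\ \Longrightarrow\ G\le-c_1\sqrt n.\end{aligned}\tag{A.8}$$

**Step 1: The defect.** We show that there is a constant $c_0>0$ such that $d$ is negligible on $\mathcal Y_m$ whenever $c_0\le c\le n^{1/8}$. By (3.1),
$$d=\mathcal Df_c(G)-\theta f_c(G)-\beta L_m.$$

If $\hat p(y)-\theta<-2Dn^{-1/2}$, then (A.8) applies to all children. Hence $d\le ce^{-c_1\sqrt n/c}$, which is negligible.

If $\hat p(y)-\theta>2Dn^{-1/2}$, then $\underline g=\lambda a$ at $y$ and at all its children. Hence $d=-\beta-\lambda(1-\bar L_m)<0$.

In the remaining case, put $\Delta(y')=G(y')-G(y)$. By Lemma A.1(a), $\zeta$ and $v^{-1/2}$ change by $O(n^{-1/2})$ from $y$ to $y'$. So (A.7) gives $|\Delta|\le C_1$ for a constant $C_1$. Choose $c_0$ with $C_1^2e^{C_1/c_0}\le c_0$. Since $f_c''\le f_c'/c$ and $\log f_c'$ is $1/c$-Lipschitz, Taylor's formula yields
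$$f_c(G+\Delta)\le f_c(G)+f_c'(G)\big(\Delta+\tfrac12\big).$$
By (3.1) and Lemma A.1(d),
$$\mathcal DG-\theta G=\beta L_m+\lambda\bar L_m-1-\varepsilon\le-1.$$
Thus $\mathcal D\Delta\le-1-(\hat p-\theta)G$. With $u=(c-G)_+$, we have $f_c'(G)=e^{-u/c}$ and $f_c(G)-Gf_c'(G)=ue^{-u/c}$. Using $\mathcal D1=\hat p\le1$, we obtain
$$d\le e^{-u/c}\big\{(\hat p-\theta)u-\tfrac12\big\}.$$
This is positive only if $u\ge\sqrt n/(4D)$. It is then negligible, because $c\le n^{1/8}$.

**Step 2: The children.** Let $\theta=\hat p-z_\alpha\hat s-C/n$. At every child of $\mathbf X$, Lemma A.1(a) gives $\zeta-z_\alpha=(C+O(1))/(n\sqrt v)$. By (A.7), we can fix $C$ so that $G\ge c_0$ at all children for all large $n$. By monotonicity this remains true for smaller $\theta$. From now on, let $\theta\le\hat p-z_\alpha\hat s-C/n$. Then $\bar L_m(\mathbf X)$ is negligible. In particular, $\varphi_\theta^\circ$ rejects in the uncensored case, because $\mathbf X^-$ is a child.

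**Step 3: The case $\Sigma<2m/\varepsilon$.** Lemma A.1(b) with $k=\lceil\sqrt n\rceil$ shows that $\theta\ge\hat p-n^{-2/5}$, since otherwise $\log L_k\ge n^{1/10}-O(1)$. Thus $L_m,\dots,L_{2m-1}$ are negligible at $\mathbf X$. The left side of condition 2 is $1+\varepsilon-\lambda\bar L_m$, so this condition holds.

Step 2 gives $c\ge c_0$. Since $\eta>\varepsilon^2/(8m)$, Step 1 shows that no streak can be bad. Hence $\varphi^*_\theta$ rejects. By (A.6), so does $\varphi_\theta$.

**Step 4: The case $\Sigma\ge2m/\varepsilon$.** Here $\varphi^*_\theta$ rejects by definition. For any fixed $D'$, Lemma A.1(c) and (d) give $\Sigma=O(\sqrt n)$ when $\theta\ge\hat p-D'n^{-1/2}$. So $\hat p-\theta>D'n^{-1/2}$ for large $n$.

Put $M=\lceil\sqrt n\rceil$, and take $D'$ so large that $\hat p-\theta\ge Dn^{-1/2}$ throughout $\mathcal Y_{M+1}$. On this set, (A.8) gives $a\le\beta M$, and (3.1) gives $\mathcal Da\ge\theta a$. If $g\ge u\lambda a$ at all children of such a pair, for some $u\in[0,1]$, then $\theta\lambda\le1$ and (3.2) give
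$$\theta g\ge\min\{\theta\lambda a,\ \beta+u\theta\lambda a\}\ge\min\{1,\ u+1/M\}\,\theta\lambda a.$$
Start with $u=0$ on $\mathcal Y_{M+1}$. After $M$ steps we obtain $g=\lambda a$ on $\mathcal Y_1$. Thus $V(\mathbf X)=1+\varepsilon-\lambda\bar L_m\ge1$, and $\varphi_\theta$ rejects.

The grid lowers $\underline p$ by at most $n^{-2}$. Interchanging the groups preserves regularity and $\hat s$, and replaces $\hat p$ by $1-\hat p$. This gives the bound for $\bar p$. $\Box$

*Proof of Corollary 5.2:* By Theorem 2.1 and Lemma 3.1 of Dobler and Pauly (2018; numbering of the arXiv version), $(\hat p-p)/\hat s$ is asymptotically standard normal, and $n\hat s^2$ converges in probability to a positive limit. The atoms at $K$ imply $0<p<1$. They also supply a positive fraction of uncensored entries after the last censored one in each group. So, for some $\kappa$, the data are $\kappa$-regular with probability tending to one.

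By (5.1), the limit superior of the coverage is at most $1-2\alpha$, and exactness gives the matching lower bound. For $\theta=p$, each exact test has size at most $\alpha$. Up to an event of vanishing probability, it also dominates the normal-quantile test, whose size tends to $\alpha$. The two tests therefore agree with probability tending to one, and contiguity preserves this. $\Box$
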